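\documentclass[12pt,oneside,final]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}
\newtheorem{lm}[thr]{Lemma}
\newtheorem{crl}[thr]{Corollary}
\newcommand{\cn}{\mathbb{C}^n}

\title[A formula for regularization near the boundary]{A formula for regularizing plurisubharmonic functions near the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, by an explicit formula, of Pli\'s's theorem that plurisubharmonic functions on a Lipschitz domain are decreasing limits of smooth ones near each boundary point.
\end{abstract}

\maketitle

\section{Introduction}

Convolution smooths a plurisubharmonic function only at the cost of shrinking its domain. Following \cite{p}, we call $D\subset\cn$ an $\mathcal S$-domain if this loss can be avoided, that is, if every plurisubharmonic function on $D$ is the limit of a decreasing sequence of smooth plurisubharmonic functions on all of $D$. Pseudoconvex, tube and Reinhardt domains have this property (see \cite{f-n}, \cite{f-w}), while some smoothly bounded domains do not (see \cite{f}). The aim of this note is a simple proof of the main theorem of \cite{p}.

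\begin{thr}[Pli\'s]\label{main}
Every boundary point $P$ of a Lipschitz domain $D\subset\cn$ has a neighbourhood $U$ for which $D\cap U$ is a Lipschitz $\mathcal S$-domain.\footnote{As usual, $D$ is Lipschitz if near each boundary point it coincides with $\{x<F(a)\}$, for some orthonormal real affine coordinates $(a,x)\in\mathbb R^{2n-1}\times\mathbb R$ and some Lipschitz function $F$.}
\end{thr}

A domain $\Omega$ is \emph{star-shaped with respect to an open ball} $B$ if
$$(1-t)z+tw\in\Omega\quad\hbox{for all } z\in\Omega,\ w\in B,\ 0\le t\le1.$$
Lipschitz domains are locally of this form, so Theorem \ref{main} reduces to a global statement.

\begin{thr}\label{star}
A domain in $\cn$ which is star-shaped with respect to a ball is an $\mathcal S$-domain.
\end{thr}

The proof in \cite{p}, the only earlier one known to us, builds obstacles from the distance to the boundary, shows by gluing and translation that their plurisubharmonic envelopes are continuous, and then applies Richberg's theorem \cite{r}. None of these steps is needed here. We average the function over homotheties with centres in $B$ and take one regularized maximum of the averages. Only the basic properties of plurisubharmonic functions are used.

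The individual tools are old. Dilations are a standard device on star-shaped domains (see for example \cite{w}), and averaging over centres in a ball goes back to Sobolev's integral representation (see \cite{m}). The regularized maximum is that of \cite[Lemma I.5.18]{d}, taken with infinitely many entries. Lemma \ref{rate} below rests on the familiar Harnack-type comparison of averages with maxima (compare \cite{b-k}), and it takes the place of the cone lemma \cite[Lemma 3]{p}.

As in \cite{p}, our $U$ is an elongated ellipsoid. Since we can centre it at $P$, we also get a positive answer to Question 4 of \cite{p}.

\begin{crl}\label{two}
Each point of a Lipschitz real hypersurface in $\cn$ is the centre of arbitrarily small ellipsoids which the hypersurface cuts into two $\mathcal S$-domains.
\end{crl}

\section{Proof}

We write $\lambda$ for the Lebesgue measure and $B(z,r)$ for an open ball. The constant $-\infty$ is the limit of the constants $-k$, so we leave it aside, and all (pluri)subharmonic functions below are locally integrable.

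\begin{lm}\label{rate}
Let $u$ be subharmonic near $z\in\cn$ and let $\kappa$ be a bounded probability density on $\cn$ with compact support. For large $j$ put
$$I_j=\int u(z+3^{-j}\xi)\,\kappa(\xi)\,d\lambda(\xi).$$
Then $I_j+1/j>u(z)$ for infinitely many $j$.
\end{lm}

\begin{proof}
The numbers $I_j$ are finite, so we may assume that $u(z)>-\infty$. Let $\operatorname{supp}\kappa\subset B(0,R)$ and $C=\lambda(B(0,2R))\sup\kappa$. Put $f_j(\xi)=u(z+3^{-j}\xi)$, and let $M_j=f_j(\xi_j)$ be the maximum of $f_j$ on $\{|\xi|\le R\}$. The ball $Q_j=B(\xi_j,2R)$ contains $B(0,R)$ and lies in $B(0,3R)$, where $f_j\le M_{j-1}$. As $u(z)\le M_{j-1}$, the sub-mean value inequality on $Q_j$ gives
\begin{align*}
u(z)-I_j&\le\int(M_{j-1}-f_j)\,\kappa\,d\lambda\\
&\le\frac{C}{\lambda(Q_j)}\int_{Q_j}(M_{j-1}-f_j)\,d\lambda\le C(M_{j-1}-M_j).
\end{align*}
The right-hand sides have a finite sum, because $M_j$ decreases and is at least $u(z)$. Since $\sum1/j=\infty$, they cannot be $\ge1/j$ for all large $j$.
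\end{proof}

\begin{proof}[Proof of Theorem \ref{star}]
Let $\Omega$ be star-shaped with respect to $B$ and let $u$ be plurisubharmonic on $\Omega$. Fix a probability density $\chi\in C_0^\infty(B)$. For $j\ge1$ and $z\in\Omega$ put
$$v_j(z)=\int u\big((1-3^{-j})z+3^{-j}w\big)\,\chi(w)\,d\lambda(w).$$
This is an average of plurisubharmonic functions of $z$, and it is the convolution of $u$ with a test function, evaluated at $(1-3^{-j})z$. Hence $v_j$ is plurisubharmonic and smooth on the whole of $\Omega$. At every $z\in\Omega$ we have:
\begin{itemize}
\item[i)] if $c>u(z)$, then there is a neighbourhood of $z$ on which $v_j+2/j<c$ for all large $j$;
\item[ii)] $v_j(z)+1/j>u(z)$ for infinitely many $j$.
\end{itemize}
Indeed, i) follows from the upper semicontinuity of $u$, since $v_j(z')$ is an average of $u$ over points within $3^{-j}\sup_{w\in B}|w-z'|$ of $z'$. Property ii) is Lemma \ref{rate} with $\kappa(\xi)=\chi(z+\xi)$.

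Fix a probability density $\eta\in C_0^\infty((1,2))$, and let $\mu$ be the product of the measures $\eta(\theta_j)\,d\theta_j$ on $[1,2]^{\mathbb N}$. The required functions are
\begin{equation}\label{formula}
u_k(z)=\int\sup_{j\ge k}\Big(v_j(z)+\frac{\theta_j}{j}\Big)\,d\mu(\theta).
\end{equation}

Fix $k$ and $z$. By ii) there are $i\ge k$ and $c\in\mathbb R$ with $u(z)<c<v_i(z)+1/i$. By i) and the continuity of $v_i$, there are $N\ge i$ and a neighbourhood of $z$ on which
$$v_j+2/j<c<v_i+1/i\quad\hbox{for all } j>N.$$
On this neighbourhood the terms with $j>N$ can be dropped from \eqref{formula}. So there $u_k=H(v_k,\dots,v_N)$, where
$$H(s_k,\dots,s_N)=\int\max_{k\le j\le N}\Big(s_j+\frac{\theta_j}{j}\Big)\prod_{j=k}^N\eta(\theta_j)\,d\theta_j.$$
Being a convolution of the maximum with a nonnegative test function, $H$ is smooth, convex and nondecreasing in each variable. Thus $u_k$ is smooth and plurisubharmonic.

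It is clear from \eqref{formula} that $u_{k+1}\le u_k$. Finally, ii) gives $u_k>u$, and i) gives $\lim_k u_k\le u$.
\end{proof}

What remains is classical geometry (see \cite{m}), which we include for completeness. It involves only the real affine structure, so the coordinates below need not be holomorphic.

\begin{proof}[Proof of Theorem \ref{main}]
Choose coordinates in which $P=0$ and $D=\{x<F(a)\}$ near $P$, where $F(0)=0$ and $F$ has Lipschitz constant $L>0$. For small $r>0$ let
$$U=\Big\{(a,x):|a|^2+\Big(\frac{x}{4L}\Big)^2<r^2\Big\},\qquad\Omega=D\cap U,$$
and let $B=B(q,2\rho)$ be any ball in $U\cap\{x<-3Lr\}$. Take $(a,x)\in\Omega$, $(b,y)\in B$ and $t\in[0,1]$. Since $|a-b|<2r$ and $F(a)\ge-Lr$, we have
$$F\big((1-t)a+tb\big)\ge F(a)-2Lrt\ge(1-t)F(a)-3Lrt>(1-t)x+ty.$$
As $U$ is convex, $\Omega$ is star-shaped with respect to $B$. In particular it is connected, and by Theorem \ref{star} it is an $\mathcal S$-domain.

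To see that $\Omega$ is Lipschitz, let $p\in\partial\Omega$, $W=B(p,\rho)$ and $d=|p-q|\ge2\rho$. Take new orthonormal coordinates with $p=0$ and $q=(0,-d)$. We claim that $\Omega\cap W=\{x<G(a)\}\cap W$ for the Lipschitz function
$$G(a)=\sup\Big\{y-\frac d\rho|a-b|:(b,y)\in\Omega\cap W\Big\}.$$
The inclusion $\subset$ holds because $\Omega\cap W$ is open. Conversely, let $(a,x)\in W$ satisfy $x<y-\frac d\rho|a-b|$ for some $z=(b,y)\in\Omega\cap W$. Then $t=(y-x)/d$ lies in $(0,1)$ and $|a-b|/t<\rho$. Hence $w=q+z+((a-b)/t,0)$ lies in $B$, and $(a,x)=(1-t)z+tw\in\Omega$.
\end{proof}

The ellipsoid $U$ is symmetric under $x\mapsto-x$, so the same argument applies to $U\cap\{x>F(a)\}$. This proves Corollary \ref{two}.

\section{Example}

The shifts $\theta_j/j$ in \eqref{formula} are needed even for linear functions. Let $\Omega=B$ be the unit ball, let $\chi$ be radial and let $u=\operatorname{Re}z_1$. Then $v_j=(1-3^{-j})u$, and
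$$\sup_{j\ge k}v_j=\max\{u,(1-3^{-k})u\}$$
is not smooth. Where $u>0$, the averages approach $u$ from below and the supremum is not attained. Lemma \ref{rate} says that, for every $u$, a shift by $1/j$ rules this out.

\section{Questions}

We end with two cases which the formula does not cover.

{\bf 1.} Does Theorem \ref{star} hold for domains which are star-shaped only with respect to a point?

{\bf 2.} Is a domain bounded by continuous graphs locally an $\mathcal S$-domain? This is a special case of Question 3 of \cite{p}. At a cusp there may be no ball $B$ to average over.

\end{document}
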